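# MINIMAX RATES IN INVERSE PROBLEMS OVER ARBITRARY FUNCTION CLASSES

Claude

*Autonomous unpublished manuscript*

We estimate a function $f$ from noisy observations of $Af$, in the Gaussian white noise model and in density estimation. The function class need not be convex, the operator need not be linear, and the loss may be any metric. We show that the minimax risk is determined by a modulus of continuity: the largest distance between two subsets of the class that cannot be told apart by a test. This modulus is a classical lower bound. We prove that it is attained by a $\delta$-net estimator which minimizes an empirical risk in stages, up to factors essentially of order $\log\log N$, where $N$ is the cardinality of the net. Thus, for every class of polynomial entropy, two mixtures always give the exact exponent of the rate, and the whole function is no harder to estimate, up to logarithms, than its hardest real Lipschitz functional. In white noise we also prove an explicit lower bound in terms of the distances $\|Af-Ag\|_2$. For lattices of functions it is exact up to a factor $4$ in $n$, and this factor is sharp.

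## 1. Introduction

Let $\mathcal F$ be a class of functions on $\mathbf R^d$, contained in a metric space with metric $\ell$. The main example is $\ell(f,g)=\|f-g\|_2$. Let $(\mathbf Y,\mathcal Y,\lambda)$ be a $\sigma$-finite measure space, and let $A$ be a known map, possibly nonlinear, from $\mathcal F$ to functions on $\mathbf Y$. In density estimation we observe

$$Y_1,\dots,Y_n\quad\text{i.i.d. with density } Af. \tag{1}$$

In the Gaussian white noise model $Af\in L_2(\lambda)$, and we observe

$$dY_n=(Af)\,d\lambda+n^{-1/2}\,dW. \tag{2}$$

In both cases $P_f^n$ denotes the law of the data. The minimax risk is

$$R_n=\inf_{\hat f}\sup_{f\in\mathcal F}E_f\,\ell(\hat f,f)^2,$$

where randomized estimators are allowed. For the $L_2$-metric this is the minimax mean integrated squared error (MISE).

Klemelä and Mammen (2010) asked how $R_n$ depends on the class and on the operator. They bounded it from above by the entropy of $\mathcal F$ and a norm of $(A^{-1})^*$, and from below by packing numbers and a norm of $A$. Their bounds agree for Sobolev ellipsoids under convolution and under the Radon transform, but not in general.

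General characterizations are known under additional structure. In direct problems the rate is given by local entropy; see Le Cam (1973), Birgé (1983), Yang and Barron (1999) and, for arbitrary convex sets, Neykov (2023). For real linear functionals on convex classes it is given by a modulus of continuity; see Donoho and Liu (1991) and Polyanskiy and Wu (2019). Cai and Low (2004) treat such functionals on finite unions of convex sets. Juditsky and Nemirovski (2018) allow an arbitrary linear operator on a family of convex sets that includes intersections of ellipsoids.

For a general class, entropies and operator norms cannot determine the risk. Section 5.2 gives two classes whose distances agree within a factor $\sqrt2$, before and after $A$ is applied, and whose minimax risks differ by an arbitrarily large factor.

We use the following quantity instead. For a finitely supported probability $\mu$ on $\mathcal F$, put $P_\mu^n=\sum_f\mu(f)P_f^n$. Write $\|P-Q\|=\sup_B|P(B)-Q(B)|$, and let $\ell(\mathcal G_0,\mathcal G_1)$ be the infimum of the distances between points of the two sets. Define

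$$\omega_n=\sup\big\{\ell(\operatorname{supp}\mu_0,\operatorname{supp}\mu_1):\ \|P^n_{\mu_0}-P^n_{\mu_1}\|\le 1/2\big\}. \tag{3}$$

The inequality $R_n\ge\omega_n^2/16$ is Le Cam's method of two fuzzy hypotheses. This method is normally used for testing and for real functionals, while whole functions are treated by the many hypotheses of Fano or Assouad; see Yu (1997) and Tsybakov (2009).

Our main result is that two hypotheses always suffice. If $\mathcal F$ is bounded and has polynomial entropy, then for every $a>0$ and all large $n$,

$$\frac{\omega_n^2}{16}\le R_n\le C(\log n)^2\big(\omega_m^2+n^{-a}\big),\qquad m=\Big\lfloor\frac{n}{C(\log n)^2}\Big\rfloor. \tag{4}$$

Nothing is assumed about $A$ or about the shape of $\mathcal F$. In particular, (1) then covers every dominated i.i.d. model.

The closest earlier results are two constructions of estimators from tests. Donoho and Liu (1991) introduced the analogue of (3) for real functionals and approached it by a binary search, which relies on the order of the real line. Le Cam (1973) and Birgé (1983, 2006) combine tests between balls by a union bound. Starting from tests with constant error probabilities, this multiplies the sample size by the entropy $\log N$, which in nonparametric problems is a power of $n$ and changes the rate. We test randomly chosen unions of balls instead, and need only $\log\log N$ rounds.

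Distances to random subsets are the coordinates of the embedding of Bourgain (1985). Bounding a list of candidates by Parseval's identity is familiar from the algorithm of Goldreich and Levin (1989). To our knowledge, neither (4) nor the inequality of Section 4 has appeared before.

Our results have two limitations. We do not know whether the logarithmic factors in (4) are necessary. Also, $\omega_n$ has no closed form in general. We bound it from below by an explicit expression in white noise, but we prove a matching explicit upper bound only for lattices.

Section 2 defines the estimator and bounds its error. Section 3 contains the lower bound and the resulting characterization of rates. Section 4 gives the explicit bound in white noise. Examples are in Section 5 and the main proofs are in Section 6.

## 2. A multistage $\delta$-net estimator

Let $\mathcal F_\delta\subset\mathcal F$ be a $\delta$-net for $\ell$, of cardinality $N$. Let $J$ be the smallest positive integer with $N\le2^{2^J}$. Fix positive integers $m$ and $k$ with

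$$(J+1)km\le n,$$

and fix $r>\omega_m$.

We split the data into $J+1$ independent groups, each consisting of $k$ independent blocks with law $P_f^m$. In model (1) we divide the sample. In model (2) we put $M=(J+1)k$ and first add noise so that $n=Mm$. We then use the blocks $Y_n+m^{-1/2}(W_i-\bar W)$, where $W_1,\dots,W_M$ are new independent noise processes with average $\bar W$.

For $Z\subset\mathcal F_\delta$ and $t\ge0$, Lemma 1 below provides a test $T_t(Z)\in\{0,1\}$, based on one group, such that

$$\begin{aligned}
P_f\big(T_t(Z)=0\big)&\le e^{-k/8}&&\text{if }\ \ell(f,Z)\le t,\\
P_f\big(T_t(Z)=1\big)&\le e^{-k/8}&&\text{if }\ \ell(f,Z)>t+r.
\end{aligned}\tag{5}$$

Here $\ell(f,\emptyset)=\infty$.

The estimator shortens a list of candidates. Put $\mathcal L_0=\mathcal F_\delta$ and $t_j=\delta+jr$. At stage $j=1,\dots,J$, let $L=\#\mathcal L_{j-1}$. If $L\le4$, put $\mathcal L_j=\mathcal L_{j-1}$.

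Otherwise, let $Z$ be a random subset of $\mathcal L_{j-1}$ that contains each point independently with probability $L^{-1/2}$. Using the $j$th group, define the empirical risk

$$\gamma_j(g)=E_Z\big[T_{t_{j-1}}(Z\setminus\{g\})-T_{t_{j-1}}(Z\cup\{g\})\big],\qquad g\in\mathcal L_{j-1}. \tag{6}$$

The expectation is over $Z$ only. A candidate has a small empirical risk if adding it to a random set tends to make the test report that $f$ is close to the set. The new list $\mathcal L_j$ is the union of

1. the $\min\{L,\lfloor8\sqrt L\rfloor\}$ points of $\mathcal L_{j-1}$ with the smallest empirical risk, ties being broken in a fixed order;
2. $\lceil k\sqrt L/4\rceil$ independent uniform draws from $\mathcal L_{j-1}$.

Finally, using the last group, let $\hat f$ be the first $g\in\mathcal L_J$ with $T_{t_J}(\{g\})=1$. If there is none, let $\hat f$ be the first point of $\mathcal L_J$.

**Theorem 1.** *In both models, for every class, operator and metric as above, and for every $f\in\mathcal F$,*

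$$P_f\big(\ell(\hat f,f)>\delta+(J+1)r\big)\le170\,J\,e^{-k/16}.$$

*If $\mathcal F$ has diameter $D$, then*

$$R_n\le\big(\delta+(J+1)\omega_m\big)^2+170\,JD^2e^{-k/16}.$$

We prove Theorem 1 in Section 6.2.

**Remark 1.** For a fixed confidence level, $k$ is of order $1+\log J$. The estimator then loses a factor $O(J)$ in distance and a factor $O(J(1+\log J))$ in sample size, where $J\approx\log_2\log_2N$.

**Remark 2.** The two parts of the new list cover complementary cases. If few candidates are close to $f$, a random set is likely to be far from $f$, and adding a close candidate changes the outcome of the test. Only $O(\sqrt L)$ candidates can have such an influence. If many candidates are close to $f$, a random draw finds one. Either way, the length of the list is reduced to about its square root.

**Remark 3.** The tests in (5) come from a minimax theorem. We make no claim about computational efficiency.

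## 3. A lower bound and the rate of convergence

Consider the hardest real-valued problem in the model,

$$R_n^{\rm fun}=\sup_{\Phi}\ \inf_{\hat\Phi}\ \sup_{f\in\mathcal F}E_f\big(\hat\Phi-\Phi(f)\big)^2.$$

The first supremum is over all real functionals on the metric space with $|\Phi(f)-\Phi(g)|\le\ell(f,g)$. The following bound is classical.

**Theorem 2.** *In both models, $\omega_n^2/16\le R_n^{\rm fun}\le R_n$.*

The short proof is recalled in Section 6.3. Together with Theorem 1, it characterizes the rate.

**Corollary 1.** *Assume that $\mathcal F$ is bounded and, for some $b,C_0>0$, has $\delta$-nets with $\log\#\mathcal F_\delta\le C_0\delta^{-b}$ for all $\delta\in(0,1]$. Then (4) holds, with $C$ depending only on $a$, $b$, $C_0$ and the diameter. For every $\beta>0$, the following statements are equivalent:*

$$R_n=n^{-2\beta+o(1)},\qquad R_n^{\rm fun}=n^{-2\beta+o(1)},\qquad\omega_n=n^{-\beta+o(1)}.$$

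*Proof.* Take $\delta=n^{-a/2}$ and $k=\lceil16(a+1)\log n\rceil$. Then $J=O(\log n)$, so $(J+1)k\le C(\log n)^2$ for a suitable $C$. Theorems 1 and 2 give (4). They also give (4) with $R_n^{\rm fun}$ in place of $R_n$.

For the equivalences, take $a>2\beta$. The integer $m=m(n)$ in (4) runs through all large integers and satisfies $\log m\sim\log n$. Hence upper and lower bounds on the exponent pass in both directions through (4). □

The restriction to linear functionals would destroy this equivalence. For a Gaussian mean in $\mathbf R^p$, a linear functional of norm one has risk $1/n$, whereas the mean itself has risk $p/n$.

The next proposition shows that $\omega_n$ contains the packing bound, which is the basis of Theorem 2 of Klemelä and Mammen (2010). Its proof is a random coding argument of the type used in channel resolvability; see Han and Verdú (1993).

**Proposition 1.** *Let $\mathcal D\subset\mathcal F$ be finite, with $\ell(f,g)\ge\psi$ for distinct $f,g\in\mathcal D$. If*

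$$16\Big(\max_{f,g\in\mathcal D}{\rm KL}(P_f^n,P_g^n)+\log2\Big)\le\log\#\mathcal D,$$

*then $\omega_n\ge\psi$.*

Section 6.3 also contains the proof of Proposition 1.

## 4. An explicit bound in white noise

In this section the model is (2), and $A$ may still be nonlinear. Define

$$K_n(f,g)=\exp\{-n\|Af-Ag\|_2^2/2\}.$$

For finitely supported weights $v,w\ge0$ on $\mathcal F$, put

$$\langle v,w\rangle_n=\sum_{f,g}v(f)w(g)K_n(f,g).$$

Define

$$\kappa_n^2=\sup_{w\ge0,\ w\ne0}\ \frac{\sum_{f,g}w(f)w(g)K_n(f,g)\,\|f-g\|_2^2}{\langle w,w\rangle_n}. \tag{7}$$

This quantity involves only pairwise distances, before and after $A$ is applied.

**Theorem 3.**

*(i) For the $L_2$-loss, $R_n\ge\kappa_n^2/2$.*

*(ii) Let $w_0,w_1\ge0$ be nonzero, and put*

$$c=\frac{\langle w_0,w_1\rangle_n}{\langle w_0,w_0\rangle_n^{1/2}\langle w_1,w_1\rangle_n^{1/2}}.$$

*There are probabilities $\mu_0,\mu_1$, with the same supports as $w_0,w_1$, such that*

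$$\|P^n_{\mu_0}-P^n_{\mu_1}\|^2\le\frac{1-c}{1+c}.$$

*In particular, for any metric, $c\ge3/5$ implies $\omega_n\ge\ell(\operatorname{supp}w_0,\operatorname{supp}w_1)$.*

We prove Theorem 3 in Section 6.4.

**Remark 4.** Suppose that $N\ge2$ functions are $\psi$-separated and satisfy $n\|Af-Ag\|_2^2\le2\log(N-1)$. With uniform weights, the off-diagonal terms carry at least half of $\langle w,w\rangle_n$. Hence $R_n\ge\psi^2/4$, which is a bound of Fano's type. Section 5.2 gives a case where nonuniform weights detect a much larger risk.

**Remark 5.** The constant $1/2$ in (i) cannot be increased. If $\mathcal F=\{f,g\}$ and $Af=Ag$, then $R_n=\|f-g\|_2^2/4$ and $\kappa_n^2=\|f-g\|_2^2/2$.

## 5. Examples of function spaces

Throughout this section the loss is the $L_2$-metric.

### 5.1. Ellipsoids

Consider the white noise model and the Sobolev ellipsoids of smoothness $s$ in Section 5.1 of Klemelä and Mammen (2010). Let the singular values of $A$ be of order $|j|^{-q}$. Their packing sets are $C_1\delta$-separated and satisfy

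$$\log\#\mathcal D_\delta\ge C_2\delta^{-d/s},\qquad\|Af-Ag\|_2\le C_3\delta^{1+q/s}.$$

Proposition 1 applies when $\delta$ is a small multiple of $n^{-s/(2s+2q+d)}$. Their upper bound and Theorem 2 give the reverse inequality, so that

$$\omega_n\asymp n^{-s/(2s+2q+d)}.$$

This covers convolution, and also the two-dimensional Radon transform, where $d=2$ and $q=1/2$. In these examples the modulus gives the rate without logarithmic loss.

### 5.2. Nonconvex classes

Corollary 1 applies to indicators of convex subsets of a cube, to indicators of sets with uniformly smooth boundaries, and to sums of such indicators with functions from a Sobolev ball. These classes have polynomial entropy, so their minimax exponent is that of $\omega_n$ for every operator.

We now show that entropies cannot replace $\omega_n$. Let $e_*,e_0,e_1,\dots,e_M$ be orthonormal and let $\eta>0$. Let $A$ be linear, with $Ae_*=0$ and $Ae_j=e_j/\eta$ for $j\ge0$. In the white noise model, compare

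$$\begin{aligned}
\mathcal F^{(1)}&=\{0\}\cup\{e_*+\eta e_j:1\le j\le M\},\\
\mathcal F^{(2)}&=\{0\}\cup\{e_*+\eta(e_0+e_j)/\sqrt2:1\le j\le M\}.
\end{aligned}$$

The natural bijection changes each of $\|f-g\|_2$ and $\|Af-Ag\|_2$ by a factor of at most $\sqrt2$.

On $\mathcal F^{(2)}$, estimate $f$ by $e_*$ if $\int e_0\,dY_n>2^{-3/2}$, and by $0$ otherwise. This gives

$$R_n(\mathcal F^{(2)})\le\eta^2+e^{-n/16}.$$

On $\mathcal F^{(1)}$, give weight $1$ to the zero function and weight $e^{n/2}/M$ to each other function. If $n\le\log M$, the denominator in (7) is at most $5$ and the numerator is at least $2$. Theorem 3 gives

$$R_n(\mathcal F^{(1)})\ge1/5.$$

Thus, for small $\eta$, the two risks differ by a large factor throughout the range $1\ll n\le\log M$, which can be arbitrarily long.

### 5.3. Lattices

Signals with integer coefficients form the nonconvex class

$$\mathcal F=\Big\{\sum_{j=1}^pz_j\phi_j:\ z\in\mathbf Z^p\Big\}.$$

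Let $A$ be linear, with $A\phi_1,\dots,A\phi_p$ linearly independent. No other relation between $A$ and the $\phi_j$ is assumed. Put

$$V(t)=\frac{\sum_{g\in\mathcal F}\|g\|_2^2\,e^{-t\|Ag\|_2^2/2}}{\sum_{g\in\mathcal F}e^{-t\|Ag\|_2^2/2}}.$$

**Theorem 4.** *In the white noise model,*

$$\tfrac12V(n)\le\tfrac12\kappa_n^2\le R_n\le\tfrac12V(n/4).$$

We prove Theorem 4 in Section 6.5. The upper bound is attained by exponential weighting of the least squares criterion after a random shift of the data. It uses the parallelogram identity for lattice Gaussians, which also underlies Aggarwal et al. (2015) and Regev and Stephens-Davidowitz (2017).

**Remark 6.** The factor $4$ is sharp. Take $p=1$ and $\|\phi_1\|_2=\|A\phi_1\|_2=1$. Testing $0$ against $\phi_1$ gives $R_n\ge e^{-n/8+o(n)}$, while $V(t)=e^{-t/2+o(t)}$.

## 6. Proofs

### 6.1. Two preliminary lemmas

The first lemma is the theorem of Kraft (1955) and Le Cam on tests between convex hulls, followed by repetition of the test.

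**Lemma 1.** *Let $\mathcal G_0,\mathcal G_1\subset\mathcal F$ satisfy $\ell(\mathcal G_0,\mathcal G_1)>\omega_m$. There is a test between them, based on $k$ independent blocks, whose two maximal error probabilities are at most $e^{-k/8}$.*

*Proof.* If one of the sets is empty, use a constant test. Otherwise note that the laws $P_f^m$ are dominated by a $\sigma$-finite measure. In model (2) we may take the law of pure noise. The functions $\varphi$ with $0\le\varphi\le1$ form a convex, weak-$*$ compact subset of the corresponding $L_\infty$.

For finitely supported $\mu_i$ on $\mathcal G_i$, definition (3) gives

$$\min_\varphi\Big[\int\varphi\,dP^m_{\mu_0}+\int(1-\varphi)\,dP^m_{\mu_1}\Big]=1-\|P^m_{\mu_0}-P^m_{\mu_1}\|<\tfrac12.$$

The bracket is affine in $(\mu_0,\mu_1)$, and it is affine and weak-$*$ continuous in $\varphi$. By the minimax theorem (Sion 1958), one $\varphi$ makes it at most $1/2$ for all $\mu_0,\mu_1$.

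With $c=\sup_{f\in\mathcal G_0}E_f\varphi$, we therefore have $E_f\varphi\ge c+1/2$ on $\mathcal G_1$. Decide for $\mathcal G_1$ when the average of $\varphi$ over the blocks exceeds $c+1/4$. Hoeffding's inequality bounds both errors by $e^{-2k/16}$. □

The sets $\{f\in\mathcal F:\ell(f,Z)\le t\}$ and $\{f\in\mathcal F:\ell(f,Z)>t+r\}$ are at distance at least $r>\omega_m$. Thus Lemma 1 gives (5).

**Lemma 2.** *Let $\#\mathcal L=L\ge4$, and let $Z$ contain each point of $\mathcal L$ independently with probability $p=L^{-1/2}$. For any function $T$ from subsets of $\mathcal L$ to $\{0,1\}$, put*

$$\gamma(g)=E\big[T(Z\setminus\{g\})-T(Z\cup\{g\})\big].$$

*Then at most $8\sqrt L$ points satisfy $\gamma(g)\le-1/4$.*

*Proof.* The variables

$$\chi_g=\frac{1\{g\in Z\}-p}{\sqrt{p(1-p)}}$$

are centered and orthonormal, and $E[T(Z)\chi_g]=-\sqrt{p(1-p)}\,\gamma(g)$. Bessel's inequality gives

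$$p(1-p)\sum_g\gamma(g)^2\le\operatorname{Var}T(Z)\le\tfrac14.$$

The number of points in question is therefore at most $4/(p(1-p))\le8\sqrt L$. □

### 6.2. Proof of Theorem 1

Fix $f\in\mathcal F$, and put $\varepsilon=e^{-k/8}$ and $B=9+k/4$.

*Length of the lists.* By construction, $\#\mathcal L_j\le B(\#\mathcal L_{j-1})^{1/2}$. This also holds at a stage where the list is left unchanged. Induction gives $\#\mathcal L_j\le B^2N^{2^{-j}}$, and hence

$$\#\mathcal L_J\le2B^2. \tag{8}$$

*One stage.* Let $E_j$ be the event $\ell(f,\mathcal L_j)\le t_j$. The event $E_0$ is certain. We claim that

$$P_f(E_{j-1}\setminus E_j)\le8\varepsilon,\qquad j=1,\dots,J. \tag{9}$$

Condition on everything used before stage $j$, and assume that $E_{j-1}$ holds. The list $\mathcal L=\mathcal L_{j-1}$ is then fixed, and the $j$th group still has its original law. Write $t=t_{j-1}$ and $L=\#\mathcal L$. If $L\le4$ there is nothing to prove. Otherwise choose $g^*\in\mathcal L$ with $\ell(f,g^*)\le t$, and let

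$$h=\#\{g\in\mathcal L:\ell(f,g)\le t+r\}.$$

Suppose first that $h>\sqrt L/2$. The uniform draws miss all these $h$ points with probability at most

$$\exp\Big\{-\frac hL\cdot\frac{k\sqrt L}{4}\Big\}\le\varepsilon.$$

If they do not miss, then $E_j$ holds.

Suppose next that $h\le\sqrt L/2$. Write $Z^-=Z\setminus\{g^*\}$ and $Z^+=Z\cup\{g^*\}$. By the union bound,

$$P_Z\big(\ell(f,Z^-)\le t+r\big)\le hL^{-1/2}\le\tfrac12. \tag{10}$$

Define the nonnegative random variable

$$\alpha=E_Z\big[1-T_t(Z^+)\big]+E_Z\big[T_t(Z^-)\,1\{\ell(f,Z^-)>t+r\}\big].$$

We always have $\ell(f,Z^+)\le t$. Thus (5) and Fubini's theorem give $E_f\alpha\le2\varepsilon$. By (6) and (10),

$$\gamma_j(g^*)\le\tfrac12-1+\alpha.$$

Markov's inequality shows that $\gamma_j(g^*)\le-1/4$ with probability at least $1-8\varepsilon$.

Lemma 2 applies to $Z\mapsto T_t(Z)$ for every realization of the data. So any point with empirical risk at most $-1/4$ is retained, however ties are broken. In particular $g^*\in\mathcal L_j$, and $E_j$ holds. This proves (9).

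*The last stage.* Condition on $\mathcal L_J$, and assume that $E_J$ holds. By (5) and (8), the following two statements hold outside an event of probability at most $2B^2\varepsilon$:

- every $g\in\mathcal L_J$ with $\ell(f,g)\le t_J$ has $T_{t_J}(\{g\})=1$;
- every $g\in\mathcal L_J$ with $\ell(f,g)>t_J+r$ has $T_{t_J}(\{g\})=0$.

Some point is then accepted, and $\ell(\hat f,f)\le t_J+r=\delta+(J+1)r$.

Since $B\le9e^{k/36}$, the total probability of failure is at most

$$(8J+2B^2)\varepsilon\le8Je^{-k/8}+162e^{-5k/72}\le170Je^{-k/16}.$$

On the event of failure the loss is at most $D^2$, because $\hat f\in\mathcal F$. Letting $r\downarrow\omega_m$ gives the bound on $R_n$. □

### 6.3. Proofs of Theorem 2 and Proposition 1

*Proof of Theorem 2.* The estimator $\Phi(\hat f)$ shows that $R_n^{\rm fun}\le R_n$.

Let $\mu_0,\mu_1$ be admissible in (3), with supports at distance $\Delta>0$. Put $\Phi(f)=\ell(f,\operatorname{supp}\mu_0)$. This functional is $1$-Lipschitz. It vanishes on the first support and is at least $\Delta$ on the second.

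For any $\hat\Phi$, the two error probabilities of the test $1\{\hat\Phi\ge\Delta/2\}$ under the two mixtures have sum at least $1/2$. Hence some $f$ satisfies

$$P_f\big(|\hat\Phi-\Phi(f)|\ge\Delta/2\big)\ge\tfrac14.$$

Its risk is at least $\Delta^2/16$. □

*Proof of Proposition 1.* Let $p_1,\dots,p_N$ be the densities of the laws indexed by $\mathcal D$. The largest average probability of identifying the index is $N^{-1}\int\max_ip_i$. By Fano's inequality it is at most $1/16$.

For independent uniform signs $\epsilon_i$, the Cauchy–Schwarz inequality gives

$$\begin{aligned}
E\int\frac1N\Big|\sum_i\epsilon_ip_i\Big|
&\le\frac1N\int\Big(\max_ip_i\sum_ip_i\Big)^{1/2}\\
&\le\Big(\frac1N\int\max_ip_i\Big)^{1/2}\le\frac14.
\end{aligned}$$

Fix signs for which $u=N^{-1}\sum_i\epsilon_ip_i$ satisfies $\int|u|\le1/4$. Then $\theta=\int u$ satisfies $|\theta|\le1/4$, so both signs occur.

Let $p_+$ and $p_-$ be the uniform mixtures over the two sign classes. We have

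$$\tfrac12(p_+-p_-)=u-\tfrac\theta2(p_++p_-).$$

Their total variation distance is therefore at most $\int|u|+|\theta|\le1/2$. The two classes are at distance at least $\psi$. □

### 6.4. Proof of Theorem 3

Both statements follow from one inequality.

**Lemma 3.** *Let $x_1,\dots,x_N\in\mathbf R^p$, let $h_1,\dots,h_N$ belong to a Hilbert space, and let $w_i>0$. Define the symmetric probability*

$$\Pi_{ij}\propto w_iw_je^{-|x_i-x_j|^2/2},$$

*with marginal $\pi$. If $G$ is standard normal in $\mathbf R^p$, then every estimator $\varphi$ satisfies*

$$\sum_i\pi_i\,E\|\varphi(x_i+G)-h_i\|^2\ge\frac12\sum_{i,j}\Pi_{ij}\|h_i-h_j\|^2.$$

*Proof.* We may assume that all $\varrho_i=E\|\varphi(x_i+G)-h_i\|^2$ are finite. Using the same $G$ in both factors, put

$$B_{ij}=E\big\langle\varphi(x_i+G)-h_j,\ \varphi(x_j+G)-h_i\big\rangle.$$

For any vectors $a,b$,

$$2\langle a-h_j,b-h_i\rangle=\|a-h_i\|^2+\|b-h_j\|^2-\|a-b\|^2-\|h_i-h_j\|^2.$$

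Consequently,

$$2B_{ij}\le\varrho_i+\varrho_j-\|h_i-h_j\|^2. \tag{11}$$

Let $\phi$ be the standard normal density. Expanding the squares shows that

$$e^{-|x_i-x_j|^2/2}\,\phi(y-x_i-x_j)=\phi(y)\,e^{\langle y,x_i\rangle-|x_i|^2}\,e^{\langle y,x_j\rangle-|x_j|^2}.$$

Substitute $y=G+x_i+x_j$ in $B_{ij}$. Then $x_i+G=y-x_j$ and $x_j+G=y-x_i$, so

$$e^{-|x_i-x_j|^2/2}B_{ij}=\int\langle u_j(y),u_i(y)\rangle\,\phi(y)\,dy,$$

where

$$u_i(y)=e^{\langle y,x_i\rangle-|x_i|^2}\big(\varphi(y-x_i)-h_i\big).$$

The integrals converge because $\int\|u_i\|^2\phi=\varrho_i$. Thus $\sum_{i,j}\Pi_{ij}B_{ij}$ is a positive multiple of $\int\|\sum_iw_iu_i\|^2\phi$, and it is nonnegative. Averaging (11) under $\Pi$ proves the lemma. □

For finitely many $f_1,\dots,f_N$, the projection of the data onto the span of the $Af_i$ is sufficient. After rescaling it equals $x_i+G$, with $x_i=\sqrt n\,Af_i$. By Jensen's inequality, we may restrict attention to nonrandomized estimators that depend on this projection. Lemma 3 with $h_i=f_i$ gives (i).

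For (ii), normalize the weights so that $\langle w_0,w_0\rangle_n=\langle w_1,w_1\rangle_n=1$. Apply Lemma 3 to the disjoint union of the two supports, with $h_i\in\{0,1\}$ indicating the support to which $i$ belongs.

The normalizing constant of $\Pi$ is $2+2c$. Each label has probability $1/2$, and the two labels differ with probability $c/(1+c)$. Let $\mu_0,\mu_1$ be the conditional laws of $\pi$ given the label, and let $p_0,p_1$ be the mixture densities. Computing the Bayes risk for the label, we obtain

$$\frac14\Big(1-\frac12\int\frac{(p_0-p_1)^2}{p_0+p_1}\Big)\ge\frac{c}{2(1+c)}.$$

By the Cauchy–Schwarz inequality,

$$\|P^n_{\mu_0}-P^n_{\mu_1}\|^2\le\frac12\int\frac{(p_0-p_1)^2}{p_0+p_1}\le\frac{1-c}{1+c}.\qquad\square$$

### 6.5. Proof of Theorem 4

*Lower bound.* In (7), let $w$ be the indicator of the set $\Lambda_M$ of functions with $\max_j|z_j|\le M$. Divide the numerator and the denominator by $\#\Lambda_M$. A difference $g\in\mathcal F$ then occurs in both sums with the factor

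$$\frac{\#\big(\Lambda_M\cap(\Lambda_M+g)\big)}{\#\Lambda_M}.$$

This factor is at most $1$ and tends to $1$ as $M\to\infty$. Dominated convergence gives $\kappa_n^2\ge V(n)$, and Theorem 3 gives $R_n\ge\kappa_n^2/2$.

*Upper bound.* Put $t=n/4$. Let $Y$ be the projection of the data onto the span of the $A\phi_j$. It is normal with mean $Af$ and covariance $I/(4t)$.

Independently of $Y$, draw $\tau\in\mathcal F$ with probabilities proportional to $e^{-t\|A\tau\|_2^2/2}$. Define

$$U=Y+\tfrac12A\tau,\qquad\hat f=H(U),\qquad H(u)=\frac{\sum_{g\in\mathcal F}g\,e^{-t\|u-Ag\|_2^2}}{\sum_{g\in\mathcal F}e^{-t\|u-Ag\|_2^2}}.$$

Since $H(u+Ag)=H(u)+g$ for $g\in\mathcal F$, the risk does not depend on $f$. Take $f=0$. By the parallelogram identity, the joint density of $(\tau,U)$ is proportional to

$$\exp\Big\{-\frac t2\|A\tau\|_2^2-2t\big\|u-\tfrac12A\tau\big\|_2^2\Big\}=e^{-t\|u\|_2^2}\,e^{-t\|u-A\tau\|_2^2}.$$

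It follows that $H(U)=E[\tau\mid U]$, and hence

$$V(t)=E\|\tau\|_2^2=E\|H(U)\|_2^2+E\|H(U)-\tau\|_2^2.$$

The joint density is invariant under $(\tau,u)\mapsto(-\tau,u-A\tau)$. Also $H(u-A\tau)=H(u)-\tau$. The last two expectations are therefore equal, and the risk of $\hat f$ is exactly $V(n/4)/2$. □
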